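\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{center}
{\LARGE Schauder estimates for degenerate parabolic flows\\[2mm] with dynamic flux on the boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Abstract. Parabolic equations of $p$-Laplacian type, $1<p<\infty$, are considered under a dynamic boundary condition. Every bounded weak solution is shown to have a H\"older continuous gradient up to the boundary, and so to satisfy the boundary condition classically. The estimate is local. The flux need not have a potential and is only H\"older continuous in time and space, the interior source is only bounded, and the domain is of class $C^{1,\sigma}$. The spatial estimate is uniform with respect to the capacity of the interior and also holds for the nonlinear Dirichlet-to-Neumann flow.}

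\medskip

{\small MSC 2020: 35B65, 35K61, 35K92, 35K65, 35K67}

\medskip

{\small Keywords: Dynamic boundary conditions, $p$-Laplacian, boundary regularity, intrinsic scaling, Dirichlet-to-Neumann operator}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$, with boundary $\Gamma$ and outward normal $\nu$. We are concerned with the regularity, up to $\Gamma$, of the solutions to
\begin{align}
\varepsilon y_t-\nabla\cdot\beta(t,x,\nabla y)&=f\quad\mbox{in }Q:=(0,T)\times\Omega,\label{e1}\\
y_t+\beta(t,x,\nabla y)\cdot\nu&=g\quad\mbox{on }\Sigma:=(0,T)\times\Gamma,\label{e2}
\end{align}
where $0\le\varepsilon\le1$. For $\varepsilon=1$ this is the Wentzell flow studied by Barbu, Favini and Marinoschi \cite{BFM}. For $\varepsilon=0$ and $f=0$ it is the evolution on $\Gamma$ driven by the nonlinear Dirichlet-to-Neumann operator.

We fix $1<p<\infty$, $0<\sigma<1$, $\Lambda\ge1$ and make the following hypotheses.

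(H$_1$) (ellipticity) For each $(t,x)$, the map $r\mapsto\beta(t,x,r)$ is continuous on $\R^N$, vanishes at $0$, is of class $C^2$ for $r\ne0$, and
\[
D_r\beta\,\zeta\cdot\zeta\ge\Lambda^{-1}|r|^{p-2}|\zeta|^2\quad\forall\zeta\in\R^N,\qquad |D_r\beta|+|r||D_r^2\beta|\le\Lambda|r|^{p-2}.
\]

(H$_2$) (regularity in $t$ and $x$)
\[
|\beta(t,x,r)-\beta(\bar t,\bar x,r)|\le\Lambda(|t-\bar t|+|x-\bar x|)^\sigma|r|^{p-1}.
\]

(H$_3$) (data) $\Gamma$ is of class $C^{1,\sigma}$, $f\in L^\infty(Q)$ and $g\in C^\sigma(\overline\Sigma)$. If $\varepsilon=0$, then $f=0$.

For instance, one may take $\beta=(G(t,x)r\cdot r)^{(p-2)/2}G(t,x)r$, where the matrix $G$ is symmetric, uniformly positive and H\"older continuous. For $G=I$ and $\varepsilon=1$ this gives
\begin{equation}\label{e3}
y_t-\Delta_py=f\ \mbox{ in }Q,\qquad y_t+|\nabla y|^{p-2}\partial_\nu y=g\ \mbox{ on }\Sigma .
\end{equation}
An example without a potential is $\beta=|r|^{p-2}(r+Gr)$, with $G$ small and skew-symmetric.

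Existence, boundedness and long time behavior for (\ref{e3}) were studied in \cite{GW,Gal}, and \cite{Gal} points out the limitations caused by the lack of regularity of weak solutions. In \cite{BFM}, solutions with $y_t\in L^2$ are constructed for general convex potentials which are Lipschitz in time. For the Dirichlet-to-Neumann flow, H\"older continuity of the solution itself is proved in \cite{Hauer}. Classical solutions are known for smooth nondegenerate equations \cite{Escher}. For degenerate and singular equations, H\"older continuity of the gradient goes back to DiBenedetto and Friedman \cite{DF} in the interior, and to Lieberman \cite{L90,L93} under conormal or Dirichlet conditions. We know of no published counterpart for the dynamic condition, even for (\ref{e3}) with smooth data.

This counterpart is proved here. Under (H$_1$)--(H$_3$), every bounded weak solution satisfies
\[
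\operatorname*{ess\,sup}_{t_*<t<T}\|\nabla y(t)\|_{C^\alpha(\overline\Omega)}\le C\qquad(t_*>0),
\]
with $\alpha>0$ and $C$ independent of $\varepsilon$, and the same is true for local solutions. If $\varepsilon>0$, both terms on the left of (\ref{e2}) are H\"older continuous in $(t,x)$.

The term $y_t$ in (\ref{e2}) has the same order as the flux, so the problem is not a perturbation of the conormal one. The interior and the boundary evolve on different time scales, of order $\rho^2$ and $\rho$ at distance $\rho$. Moreover, the speed of the diffusion along $\Gamma$ depends on the normal derivative. This is imposed from the interior, and within a single cylinder it may pass from values much larger than the tangential gradient to zero. We therefore replace intrinsic cylinders \cite{DB} by a nonuniform change of time, built from the solution at each scale. In the new time we compare the solution at pairs of points lying at the same distance from the boundary.

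The doubling of variables comes from Ishii and Lions \cite{IL}, and its use after subtracting a plane from \cite{IS}. The alternative between a decrease of the gradient and closeness to a plane is classical \cite{DF}; it is combined with the Ishii--Lions method in \cite{GJS}, for the fractional $p$-Laplacian. The flatness of a Lipschitz function near a segment of maximal slope is used as in \cite{CE}. Related linear problems of critical order are treated in \cite{CV,DFS}.

Section 2 contains the notation and the known results that we use. In Section 3 we treat the quasi-stationary problem with constant coefficients in a half-space. In Section 4 we show that a solution of the parabolic problem which is almost Lipschitz in $x$ is close, at small scales, to a quasi-stationary one, and deduce an a priori estimate. In Section 5 we remove the a priori assumption and prove the main result, Theorem 5.2.

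\section{Notation and functional framework}

We write $x=(x',x_N)$, $\Gamma_0=\{x_N=0\}$, $D_\rho=\{|x'|<\rho,\ 0\le x_N<\rho\}$ and $\ell(s)=1+|\log s|$. The H\"older seminorm of exponent $\kappa$ is $[\,\cdot\,]_\kappa$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,p,\Lambda,\sigma$.

Let $\mathcal A$ be the class of fields $A=A(r)$ satisfying (H$_1$). It is invariant under $A\mapsto\lambda^{1-p}A(\lambda\,\cdot)$, $\lambda>0$, and under $A\mapsto-A(-\,\cdot)$. For $A\in\mathcal A$,
\begin{equation}\label{mon}
\begin{split}
(A(r+\zeta)-A(r))\cdot\zeta&\ge c(|r|+|\zeta|)^{p-2}|\zeta|^2,\\
|A(r+\zeta)-A(r)|&\le C(|r|+|\zeta|)^{p-2}|\zeta|,
\end{split}
\end{equation}
and the last expression increases with $|\zeta|$.

\st{Definition 2.1} Let $O$ be relatively open in $\overline\Omega$. A \textit{bounded weak solution} in $(0,T)\times O$ is a bounded function $y\in L^p(0,T;W^{1,p}(O\cap\Omega))$ such that, in $\mathcal D'(0,T)$,
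\[
\frac d{dt}\Big(\varepsilon\int_\Omega y\psi+\int_\Gamma y\psi\Big)+\int_\Omega\beta(t,x,\nabla y)\cdot\nabla\psi=\int_\Omega f\psi+\int_\Gamma g\psi
\]
for every Lipschitz $\psi$ with compact support in $O$.

\medskip

As usual, Steklov averages allow us to test with Lipschitz functions of the solution. Near a point of $\Gamma$, we write $\Omega$ as $\{x_N>\varphi(x')\}$ and subtract $\varphi(x')$ from $x_N$. The problem becomes
\begin{equation}\label{flat}
\frac d{dt}\int u\psi\,d\mu+\int A(t,x,\nabla u)\cdot\nabla\psi\,dx=\int f\psi\,dx+\int_{\Gamma_0}g\psi\,dx',
\end{equation}
where $d\mu=\varepsilon\,dx+\varpi(x')\,dx'|_{\Gamma_0}$. After enlarging $\Lambda$, the field $A$ satisfies (H$_1$), (H$_2$), and $\varpi\ge\Lambda^{-1}$, $\|\varpi\|_{C^\sigma}\le\Lambda$. For $x_0\in\Gamma_0$, the function
\begin{equation}\label{scale}
\tilde u(t,x)=\frac1{\rho\lambda}\,u(t_0+\rho\lambda^{2-p}t,\,x_0+\rho x)
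\end{equation}
solves the problem with data $\rho\varepsilon$, $\lambda^{1-p}A(\cdot,\cdot,\lambda r)$, $\rho\lambda^{1-p}f$, $\lambda^{1-p}g$, $\varpi$, in the new variables. If $\psi$ vanishes on the top of a layer $\{0<x_N<d\}$, sources can be written in divergence form:
\begin{equation}\label{prim}
\int F\psi\,dx+\int_{\Gamma_0}G\psi\,dx'=-\int\Big(G(x')+\int_0^{x_N}F(x',s)\,ds\Big)\partial_N\psi\,dx.
\end{equation}

\st{Lemma 2.2} \textit{There is $\alpha_0\in(0,1)$ with the following property. Let $A$ satisfy} (H$_1$), (H$_2$), \textit{let $|f|\le1$, and let $u$ be a bounded weak solution to $u_t-\nabla\cdot A(t,x,\nabla u)=f$ in $(-1,0]\times B_1$, with $\osc_{B_1}u(t)\le1$ for all $t$. Then, in $[-\frac12,0]\times B_{1/2}$,}
\[
|\nabla u|+[\nabla u(t)]_{\alpha_0}\le C,\qquad|u(t,x)-u(\bar t,x)|\le C|t-\bar t|^{(1+\alpha_0)/2}.
\]

\st{Proof} Let $\chi$ be a cut-off function and $\bar u(t)$ the mean of $u(t)$ with weight $\chi^p$. Testing with $\chi^p(u-\bar u)$ gives $\iint\chi^p|\nabla u|^p\le C$. Testing with $\chi^p$ then gives $\osc\bar u\le C$. So $|u|\le C$ after subtracting a constant. The first estimate is now the interior gradient H\"older estimate for bounded solutions (see \cite{DF}, \cite[Ch.~VIII, IX]{DB}, and \cite{L90,L93} for general fields). In particular the flux is H\"older continuous in $x$. Decreasing $\alpha_0$ and testing with an even mollifier of radius $s$, we get $|u(t,x)-u(\bar t,x)|\le C(s^{1+\alpha_0}+|t-\bar t|s^{\alpha_0-1})$. We take $s=c|t-\bar t|^{1/2}$.\qed

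We also need some facts on weak solutions to
\begin{equation}\label{ell}
\nabla\cdot A(\nabla v)=0,\qquad A\in\mathcal A.
\end{equation}
They obey the comparison principle and the interior estimates of Lemma 2.2. The bound
\begin{equation}\label{lip}
\sup_{B_{R/2}}|\nabla v|^p\le CR^{-N}\int_{B_R}|\nabla v|^p
\end{equation}
holds on balls, and also on half-balls if $A_N(\nabla v)=0$ on $\Gamma_0$ (see \cite{L88}). Where $\nabla v\ne0$, the linear Schauder theory gives $v\in C^2$ and
\[
\tr(a(\nabla v)D^2v)=0,\qquad a:=\frac{DA+DA^T}{2\,\partial_{r_N}A_N}.
\]
Here $cI\le a\le CI$, $a_{NN}=1$ and $|Da(r)|\le C/|r|$.

Let $\mathcal M^\pm$ be the Pucci operators with these ellipticity constants. A quadratic polynomial $\phi$ with nonsingular Hessian and $\mathcal M^+(D^2\phi)<0$ is a weak supersolution to (\ref{ell}), since its only critical point is removable. By comparison, every weak solution satisfies $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$ in the viscosity sense.

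\st{Lemma 2.3} \textit{After decreasing $\alpha_0$, the following holds. Let $v\in C(\overline D_\rho)\cap W^{1,p}$ solve} (\ref{ell}), \textit{and let $l$ be affine, with $|v-l|\le K$ in $D_\rho$ and $|v-l|\le\delta$ on $D_\rho\cap\Gamma_0$. Then, for some $b_*\in\R$,}
\[
|v-l-b_*x_N|\le\delta+CK(|x|/\rho)^{1+\alpha_0}\quad\mbox{\textit{for }}|x|\le\rho/2.
\]

\st{Proof} Let $\tilde v$ solve (\ref{ell}) with boundary values $l+(|v-l|-\delta)_+\,\mathrm{sgn}(v-l)$. By comparison, $|v-\tilde v|\le\delta$ and $|\tilde v-l|\le K$. The function $\tilde v-l$ is continuous, vanishes on $\Gamma_0$ and satisfies both Pucci inequalities. For such a function, Krylov's boundary estimate \cite[Theorem 1.1]{SS} states that $|\tilde v-l-b_*x_N|\le CK(|x|/\rho)^{1+\alpha_0}$.\qed

\section{The quasi-stationary case}

In this section $A\in\mathcal A$, and we study
\begin{equation}\label{model}
\nabla\cdot A(\nabla v)=0\ \mbox{ for }x_N>0,\qquad v_t=A_N(\nabla v)\ \mbox{ on }\Gamma_0.
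\end{equation}

\st{Definition 3.1} A \textit{solution} to (\ref{model}) in $I\times D_\rho$ is a function $v\in C(I\times\overline D_\rho)\cap L^\infty(I;W^{1,p})$, Lipschitz in $t$ uniformly in $x$, such that, for a.e.\ $t$,
\[
\int A(\nabla v)\cdot\nabla\psi\,dx+\int_{\Gamma_0}v_t\psi\,dx'=0
\]
for all $\psi\in W^{1,p}$ with compact support in $D_\rho$.

\medskip

The Lipschitz constant in $t$ will not enter the regularity estimates. By continuity, $v(t)$ solves (\ref{ell}) for every $t$. Since $-v$ solves a problem of the same kind, each statement about maxima has a counterpart for minima.

\subsection{Estimates in the normal direction and in time}

\st{Lemma 3.2} \textit{Let $\phi$ be the sum of a polynomial in $x$ and a $C^1$ function of $t$. If $v-\phi$ has a local maximum at $(t_0,x_0)$, with $x_0\in\Gamma_0$ and $t_0$ interior to $I$, then $\phi_t\le A_N(\nabla\phi)$ at this point.}

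\st{Proof} Suppose not, and let the maximum be $0$. Add
\[
\delta x_N-Kx_N^2+|x'-x_0'|^2+(t-t_0)^2
\]
to $\phi$. For a suitable small $\delta>0$ we have $\nabla\phi\ne0$ and $\phi_t>A_N(\nabla\phi)$ at $(t_0,x_0)$. For large $K$ we also have $\nabla\cdot A(\nabla\phi)<0$ there. These inequalities persist in a small neighborhood, in which the maximum is strict. For small $\delta'>0$, the function $\psi=(v-\phi+\delta')_+$ has compact support in this neighborhood. Testing with it and using monotonicity, we get $\frac d{dt}\int_{\Gamma_0}\psi^2\le0$. Hence $\psi=0$ on $\Gamma_0$, although $\psi(t_0,x_0)=\delta'$.\qed

\st{Lemma 3.3} \textit{Let $J$ be a compact interval, and let $v$ be continuous on $\{|x'-z|\le\rho\}\times J$ and solve} (\ref{ell}) \textit{in the interior. Assume that $v-q\cdot x'$ is $L$-Lipschitz in $x'$. For $K>L/\rho$ set}
\[
h(x_N)=\max_{|x'-z|\le\rho}\big(v(x',x_N)-q\cdot(x'-z)-K|x'-z|^2\big).
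\]
\textit{Then $0\le h-v(z,\cdot)\le L^2/(4K)$, and $h+C_0Kx_N^2$ is convex, where $C_0=C_0(N,\Lambda)$.}

\st{Proof} The first assertion is immediate. Since $K\rho>L$, the maximum is never attained at $|x'-z|=\rho$. Let $l$ be the chord of $h+C_0Kx_N^2$ over a subinterval $J'$. For large $C_0$, the polynomial
\[
\phi=q\cdot(x'-z)+K|x'-z|^2+l(x_N)-C_0Kx_N^2
\]
is a supersolution. So the maximum of $v-\phi$ on the cylinder over $J'$ is attained on its boundary. It is not attained on the lateral side, and on the two bases it equals $0$. Thus $h+C_0Kx_N^2\le l$ on $J'$.\qed

Take $K=2L/\rho$ and $|J|=\rho$, and use also the counterpart for minima. We see that $v(z,\cdot)$ differs from its chord over $J$ by at most $CL\rho$. In particular,
\begin{equation}\label{chord}
\begin{array}{c}
\mbox{the slopes of the chords of $v(z,\cdot)$ over $J$ and over $J'\subset J$}\\
\mbox{differ by at most $CL$, provided that $|J'|\ge|J|/2$.}
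\end{array}
\end{equation}
For a solution to (\ref{model}) we put
\[
b(t,z,s)=\frac{v(t,z,s)-v(t,z,0)}s .
\]
Suppose that $\xi\in\R^{N-1}$ and that $w:=v-\xi\cdot x'$ is $1$-Lipschitz in $x'$ on $I\times\overline D_4$. Write $b(t)=b(t,0,1)$. Iterating (\ref{chord}), we obtain
\begin{equation}\label{logb}
|b(t,z,s)-b(t)|\le C\ell(s),\qquad|z|\le3,\quad0<s\le1.
\end{equation}
Let $t_0$ be the right end of $I$. We introduce the new time
\begin{equation}\label{clock}
\tau(t)=-\int_t^{t_0}m(\bar t)^{p-2}d\bar t,\qquad m(t)=1+|\xi|+|b(t)|.
\end{equation}
It is strictly increasing and of class $C^{1,1}$. No bound on $\xi$, on $b$, or on the oscillation of $b$ is assumed.

\st{Lemma 3.4} \textit{If $|z|\le3$, $t_1<t_2$ and $\tau(t_2)-\tau(t_1)\le1$, then}
\[
\Big|w(t_2,z,0)-w(t_1,z,0)-\int_{t_1}^{t_2}A_N(\xi,b(t))\,dt\Big|\le C(\tau(t_2)-\tau(t_1))^{1/2}.
\]

\st{Proof} Let $\rho=\tau(t_2)-\tau(t_1)$, and let $h(t,x_N)$ be given by Lemma 3.3 with $q=\xi$, $K=2/\rho$. By that lemma and (\ref{logb}),
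\[
h(t,x_N)\le h(t,0)+(b(t)+C\ell(\rho))x_N,\qquad0\le x_N\le\rho.
\]
The function $h(\cdot,0)$ is Lipschitz. At a point of differentiability $\bar t$, it is touched from above by a $C^1$ function $\phi_0$. Then
\[
\phi_0(t)+\xi\cdot(x'-z)+K|x'-z|^2+(b(\bar t)+C\ell(\rho)+1)x_N
\]
touches $v$ from above at a point of $\{\bar t\}\times\Gamma_0$. Its gradient there is within $C\ell(\rho)$ of $(\xi,b(\bar t))$. By Lemma 3.2 and (\ref{mon}),
\[
h_t(\bar t,0)\le A_N(\xi,b(\bar t))+C\ell(\rho)^{1+|p-2|}m(\bar t)^{p-2}.
\]
We integrate and use $|h(t,0)-v(t,z,0)|\le\rho$. The lower bound is symmetric.\qed

We call \textit{window} of a triple $(\rho,\lambda,\xi)$ the interval $[t_*,t_0]$ determined by
\[
\int_{t_*}^{t_0}\big(\lambda+|\xi|+|b(t,0,\rho)|\big)^{p-2}dt=\rho .
\]
The triple is \textit{admissible} if $v$ is a solution in $[t_*,t_0]\times D_{4\rho}$, if $v-\xi\cdot x'$ is $\lambda$-Lipschitz in $x'$ there, and if either $\xi=0$ or $|\xi|\ge4\lambda$. The scaling (\ref{scale}) takes it to the admissible triple $(1,1,\xi/\lambda)$, whose window is $-1\le\tau\le0$.

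Let $(1,1,\xi)$ be admissible, $\frac18\le\lambda\le1$ and $|\bar\xi-\xi|\le1$. By (\ref{logb}), the ratio of $\lambda+|\bar\xi|+|b(t,0,\theta)|$ to $m(t)$ lies between $c/\ell(\theta)$ and $C\ell(\theta)$. Hence there is a constant $\theta_0\le\frac1{16}$ such that
\begin{equation}\label{nest}
\mbox{for $\theta\le\theta_0$, the window of $(\theta,\lambda,\bar\xi)$ is contained in $\{\tau\ge-\sqrt\theta\}$.}
\end{equation}
In particular, $(\theta,1,\xi)$ is admissible.

\subsection{A two-point maximum principle}

In this subsection $(1,1,\xi)$ is admissible. Let $e_0\in\R^{N-1}$ be zero or a unit vector, and let $\tilde w=v-(\xi+e_0)\cdot x'$. We write $X=(z,x_N)$ and define, on $\mathcal G=\{0\le s\le2,\ |z|\le2,\ 0\le x_N\le2\}$,
\[
W(\tau(t),s,X)=\max_{e\in\R^{N-1},\,|e|=1}\Big(\tilde w\big(t,z+\tfrac s2e,x_N\big)-\tilde w\big(t,z-\tfrac s2e,x_N\big)\Big).
\]
Let $-1\le\tau_*<0$. A \textit{barrier} is a continuous function $\Phi$ on $[\tau_*,0]\times\mathcal G$, of class $C^2$ for $s>0$, such that
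\[
|\nabla_X\Phi|\le\tfrac14,\qquad|D^2\Phi|\le\frac1s,\qquad
\Phi_s\in\begin{cases}[\frac12,2]&\mbox{if }e_0=0,\\ [0,\frac12]&\mbox{if }|e_0|=1.\end{cases}
\]
Here $D^2\Phi$ is the Hessian in $(s,X)$, and we write $\Phi_N=\partial\Phi/\partial x_N$.

\st{Lemma 3.5} \textit{There is a constant $C_1$ with the following property. Let $\Phi$ be a barrier. Assume that $\{W>\Phi\}$ is nonempty, is contained in $\{0<s<1,\ |X|<1\}$, and does not meet $\{\tau=\tau_*,\ x_N=0\}$. Then, at some point of this set, either}
\begin{equation}\label{I}
\tr(BD^2\Phi)+\frac{C_1}s|\nabla_X\Phi|^2\ge0
\end{equation}
\textit{for a symmetric matrix $B$ with $C_1^{-1}I\le B\le C_1I$, or $x_N=0$ and}
\begin{equation}\label{II}
\Phi_\tau\le\varsigma\,(\Phi_N+C_1|\nabla_z\Phi|)
\end{equation}
\textit{for a number $\varsigma>0$ with $\max(\varsigma,1/\varsigma)\le C_1\ell(s)^{|p-2|}$.}

\st{Proof} Put $s=|z_1-z_2|$ and $z=(z_1+z_2)/2$. For $(s,X)\in\mathcal G$ and $\tau(t_1),\tau(t_2)\in[\tau_*,0]$, we maximize
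\begin{equation}\label{dbl}
\tilde w(t_1,z_1,x_N)-\tilde w(t_2,z_2,x_N)-\Phi(\tau(t_1),s,X)-n(t_1-t_2)^2-\frac\delta{t_0-t_1}.
\end{equation}
Fix $\delta>0$ so small that the maximum has a positive lower bound independent of $n$. At maximum points, $t_1-t_2\to0$ as $n\to\infty$. So we can fix $n$ and a maximum point such that $(\tau(t_1),s,X)\in\{W>\Phi\}$ and $|b(t_1)-b(t_2)|\le1$, and such that both times are interior if $x_N=0$. From now on $t_i,z_i,s,X$ refer to this point. Set
\[
e=\frac{z_1-z_2}s,\qquad q_{1}=\xi+e_0+\Phi_se+\tfrac12\nabla_z\Phi,\qquad q_{2}=\xi+e_0+\Phi_se-\tfrac12\nabla_z\Phi.
\]
Since $\xi=0$ or $|\xi|\ge4$, the conditions on $\Phi$ give
\begin{equation}\label{nd}
|q|\ge\tfrac14(1+|\xi|),\quad|q-\xi|\le3\qquad\mbox{for all }q\in[q_1,q_2].
\end{equation}

\textbf{Interior maximum.} Let $x_N>0$. The gradients $r_i=\nabla v(t_i,z_i,x_N)$ have tangential parts $q_i$, and $r_1-r_2=\nabla_X\Phi$. By (\ref{nd}), $v(t_i)$ is of class $C^2$ near $(z_i,x_N)$ and $|a(r_1)-a(r_2)|\le C|\nabla_X\Phi|$. We view $e$ as a vector of $\R^N$ with last component $0$. For a small constant $c_0$ we factorize
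\[
a(r_i)=c_0\,e\otimes e+S_iS_i^T,
\]
with $S_i$ upper triangular and with diagonal entries at least $c$. Then $|S_1-S_2|\le C|\nabla_X\Phi|$. Since $a_{NN}=1$, both matrices have the last row $(0,\dots,0,1)$.

If $\zeta_1,\zeta_2\in\R^N$ have the same last component, we may move the two points in these directions. The second order condition reads
\[
D^2v(t_1,z_1,x_N)\zeta_1\cdot\zeta_1-D^2v(t_2,z_2,x_N)\zeta_2\cdot\zeta_2\le D^2\Phi\,\upsilon\cdot\upsilon+\frac2s|(\zeta_1-\zeta_2)^\perp|^2,
\]
where $\upsilon=\big(e\cdot(\zeta_1-\zeta_2),\frac12(\zeta_1+\zeta_2)\big)$ and $\perp$ denotes the component orthogonal to $e$. We add these inequalities for the pair $(\sqrt{c_0}e,-\sqrt{c_0}e)$ and for the $N$ pairs of corresponding columns of $S_1,S_2$. The left-hand sides add up to zero, by the equation. The $N+1$ vectors $\upsilon$ are the columns of a bounded upper triangular matrix with diagonal entries at least $c$. So (\ref{I}) holds with $B=\sum\upsilon\otimes\upsilon$.

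\textbf{Boundary maximum.} Let $x_N=0$. Put
\[
k_2=2n(t_1-t_2),\qquad k_1=k_2+m(t_1)^{p-2}\Phi_\tau+\delta(t_0-t_1)^{-2},
\]
and, for $i=1,2$,
\begin{align*}
U_i(t,x)&=v(t,x)-v(t_i,z_i,0)-q_i\cdot(x'-z_i)-k_i(t-t_i),\\
P_i(t,x')&=\frac Cs|x'-z_i|^2+K(t-t_i)^2 .
\end{align*}
For $0\le x_N\le s$, let $h_1(x_N)=\max(U_1-P_1)$ and $h_2(x_N)=\min(U_2+P_2)$. The extrema are taken over $|x'-z_i|\le s/4$, $|t-t_i|\le\iota$. Here $K$ is large and $\iota$ is small; both may depend on all the quantities fixed so far.

In this region the spatial Hessian of the test function in (\ref{dbl}) is bounded by $C/s$. By maximality and Taylor's formula,
\[
h_1-h_2\le\Phi_Nx_N+\frac Csx_N^2 .
\]
As $h_1(0)\ge0\ge h_2(0)$, both vanish. By Lemma 3.3, applied for each $t$, the function $h_1+Cx_N^2/s$ is convex and $h_2-Cx_N^2/s$ is concave. Thus $h_1'(0)\in[-\infty,\infty)$ and $h_2'(0)\in(-\infty,\infty]$ exist. For small $\iota$ we have
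\[
h_1'(0)\le h_1(s)/s+C\le b(t_1,z_1,s)+C,
\]
and symmetrically for $h_2$. By (\ref{logb}), therefore,
\[
h_1'(0)\le b(t_1)+C\ell(s),\qquad h_2'(0)\ge b(t_1)-C\ell(s),\qquad h_1'(0)-h_2'(0)\le\Phi_N.
\]
So there is $b_*\in\R$ with
\[
b_*\ge h_1'(0),\qquad b_*-\Phi_N\le h_2'(0),\qquad|b_*-b(t_1)|\le C\ell(s).
\]
For every $\bar b>b_*$, the function $U_1-P_1-\bar bx_N$ has a local maximum at $(t_1,z_1,0)$. Lemma 3.2 gives, as $\bar b\to b_*$, that $k_1\le A_N(q_1,b_*)$. Similarly $k_2\ge A_N(q_2,b_*-\Phi_N)$. Hence
\[
m(t_1)^{p-2}\Phi_\tau\le A_N(q_1,b_*)-A_N(q_2,b_*-\Phi_N)=\nabla A_N(r)\cdot\nabla_X\Phi
\]
for some $r$ between the two arguments. By (\ref{nd}) and the bound for $b_*$, we have $c/\ell(s)\le|r|/m(t_1)\le C\ell(s)$. Now (H$_1$) gives (\ref{II}), with $\varsigma=m(t_1)^{2-p}\partial_{r_N}A_N(r)$.\qed

We apply this principle with two barriers. The first turns an approximate Lipschitz bound into an exact one.

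\st{Lemma 3.6} \textit{There is a constant $\eta_0>0$ with the following property. Let either}

(a) \textit{$|e_0|=1$, $R=0$ and $\lambda_0=\frac18$, or}

(b) \textit{$e_0=0$, $R=1-2\lambda_0$ and $0<\lambda_0\le\frac18$.}

\noindent\textit{If $W\le Rs+\lambda_0\min(16s,\eta_0)$ on $[-1,0]\times\mathcal G$, then $(\theta_0,R+\lambda_0,\xi+e_0)$ is admissible.}

\st{Proof} Take $\tau_*=-1$ and $\Phi=Rs+\lambda_0(\omega+\eta_0\chi)$, where
\[
\omega=s-\tfrac18s^{3/2}-c_1s\sqrt{s+x_N},\qquad\chi=16\big(|X|-\tfrac12\big)_+^4+16\big(-\tau-\tfrac12\big)_+^4 .
\]
For small $c_1$ we have, on $\mathcal G$,
\[
\tfrac12\le\omega_s\le1,\quad\omega_{ss}\le-\tfrac3{32}s^{-1/2},\quad|\omega_{sN}|+|\omega_{NN}|\le c_1s^{-1/2},\quad|\omega_N|\le c_1s^{1/2},
\]
and $\omega_N=-\frac12c_1s^{1/2}$ for $x_N=0$. We fix $c_1$ so small that $\tr(BD^2\omega)\le-cs^{-1/2}$ for all $B$ as in Lemma 3.5. For small $\eta_0$, $\Phi$ is a barrier.

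On $\{W>\Phi\}$ we have $\omega+\eta_0\chi<\min(16s,\eta_0)$. So $0<s<2\eta_0$, $|X|<1$, $\tau>-1$, and
\[
\eta_0(|\nabla_X\chi|+|\chi_\tau|)\le C\eta_0\chi^{3/4}\le Cs^{3/4}.
\]
The left-hand side of (\ref{I}) is thus at most $\lambda_0(-cs^{-1/2}+C)$. For $x_N=0$,
\[
\Phi_\tau\ge-C\lambda_0s^{3/4},\qquad\Phi_N+C_1|\nabla_z\Phi|\le\lambda_0\big(-\tfrac12c_1s^{1/2}+Cs^{3/4}\big).
\]
Since $s^{1/4}\ell(s)^{|p-2|}\to0$ as $s\to0$, both (\ref{I}) and (\ref{II}) fail if $\eta_0$ is small, independently of $\lambda_0$. Hence $W\le\Phi$. So $\tilde w$ is $(R+\lambda_0)$-Lipschitz in $x'$ on $\overline D_{1/4}$ for $\tau\ge-\frac12$. We conclude by (\ref{nest}), noting that $|\xi+e_0|\ge1$ in case (a).\qed

The second barrier spreads a defect of the Lipschitz constant, observed at one time, to later times and to small distances.

\st{Lemma 3.7} \textit{For each $\delta\in(0,\frac14)$ there are $\theta_1\in(0,\theta_0]$ and $\lambda_1\in[\frac78,1)$, depending only on $\delta,N,p,\Lambda$, with the following property. If $e_0=0$ and $W(\tau_1,\frac14,0)\le\frac14-\delta$ for some $\tau_1\in[-\frac12,0]$, then $(\theta_1,\lambda_1,\xi)$ is admissible.}

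\st{Proof} The function $s-W$ is nonnegative, nondecreasing in $s$ and $2$-Lipschitz in $z$. Let $\vartheta=c\delta^2$ and $\tau_*=\tau_1-2\vartheta$. If $c$ is small, Lemma 3.4 gives
\begin{equation}\label{init}
W(\tau_*,s,z,0)\le s-\delta/4\qquad\mbox{for }s\ge\tfrac14,\ |z|\le\delta/8 .
\end{equation}
Choose $\theta\le\min(\theta_0,\vartheta^2)$ so small that $s_1:=\eta_0\theta/2$ satisfies $s_1^2+16\theta^2\le s_1/4$. Let $\varrho$ be smooth and nondecreasing on $[0,1]$, with $\varrho(0)=(\delta/8)^2$ and $\varrho=(1-s_1)/4$ on $[\vartheta,1]$. Define
\begin{gather*}
Z=\varrho(\tau-\tau_*)+\frac{s_1}8\big(1-e^{-Lx_N}\big)-\big(s-\tfrac12\big)^2-|X|^2,\qquad P=e^{-Kx_N}Z,\\
\Phi=s-\delta_1e^{-K'(\tau-\tau_*)}P_+^k .
\end{gather*}
On $\{Z>0\}$ we have $s_1/8<s<1$ and $|X|<\frac12$. So the number $\varsigma$ of Lemma 3.5 lies there in a fixed interval $[\varsigma_0,1/\varsigma_0]$. We choose the constants in the order $L,K,k,K',\delta_1$.

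First, let $\varsigma_0(Ls_1/8-C_1)>\max\varrho'$ and $K>L/\varrho(0)$. Then $\nabla_{s,X}P\ne0$ on $\{Z\ge0\}$. Indeed, at a critical point we would have $s=\frac12$, $z=0$ and $Z_N=KZ\ge0$. By concavity in $x_N$ this gives $Z\ge\varrho(0)$, hence $Z_N>L$, which is false.

By compactness, we can therefore fix $k\ge3$ such that $\tr(BD^2P^k)\ge P^{k-2}$ on $\{Z>0\}$ for all $B$ as in Lemma 3.5. Let $K'=kK/\varsigma_0$. For small $\delta_1$, $\Phi$ is a barrier with $\Phi\ge s-\delta/4$. Also (\ref{I}) fails on $\{Z>0\}$, because its second term is quadratic in $\delta_1$ and contains the factor $P^{2k-2}$.

At a point of $\{Z>0,\ x_N=0\}$, inequality (\ref{II}) reads
\[
\varrho'-\frac{K'}kZ\ge\varsigma\Big(\frac{Ls_1}8-KZ-C_1|\nabla_zZ|\Big).
\]
It fails too, since $|\nabla_zZ|\le1$. Now $\{W>\Phi\}\subset\{Z>0\}$, and by (\ref{init}) this set does not meet $\{\tau=\tau_*,\ x_N=0\}$. By Lemma 3.5, $W\le\Phi$.

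For $s=s_1$, $|X|\le4\theta$ and $\tau\ge-\vartheta$ we have $Z\ge s_1/2$. Hence $W\le(1-2\lambda_0)s_1$ at these points, for some $\lambda_0\in(0,\frac18]$ independent of $v$ and $\tau_1$. Dividing a segment into pieces of length $s_1$ and a remainder, we get
\[
W\le(1-2\lambda_0)s+2\lambda_0\min(s,s_1)\quad\mbox{on }[-\vartheta,0]\times\theta\mathcal G .
\]
By (\ref{nest}), Lemma 3.6(b) applies to the rescaled triple $(\theta,1,\xi)$. This gives the assertion with $\theta_1=\theta\theta_0$ and $\lambda_1=1-\lambda_0$.\qed

\subsection{Regularity at the boundary}

\st{Theorem 3.8} \textit{There is $\alpha_1\in(0,1)$ such that, if $(1,1,\xi)$ is admissible, then}
\[
|v(t_0,x)-v(t_0,0)-q\cdot x|\le C|x|^{1+\alpha_1}\quad\mbox{\textit{in }}D_1
\]
\textit{for some $q\in\R^N$ with $|q-(\xi,b(t_0))|\le C$.}

\st{Proof} Let $\rho$ be a small constant, fixed below, and put $\delta=\rho^2$, $\theta=\rho^{3/2}$. If the hypothesis of Lemma 3.7 holds, then $(\theta_1,\lambda_1,\xi)$ is admissible. Suppose that it does not. Then, whenever $\tau(t)\ge-\frac12$, there is a unit vector $e=e(t)$ with
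\[
w(t,e/8,0)-w(t,-e/8,0)>\tfrac14-\delta .
\]
We compare $w(t,x',0)$ with these two values, using the Lipschitz bound and the inequality $|x'\pm e/8|\le\frac18\pm e\cdot x'+4|x'|^2$. This gives
\begin{equation}\label{seg}
|w(t,x',0)-w(t,0,0)-e(t)\cdot x'|\le\delta+4|x'|^2.
\end{equation}
Let $e_0=e(t_0)$. By (\ref{seg}) and Lemma 3.4, for $|x'|\le3$,
\[
|(e(t)-e_0)\cdot x'|\le2\delta+8|x'|^2+C|\tau(t)|^{1/2}.
\]
So $|e(t)-e_0|\le C(\rho+\theta^{1/8})$ for $\tau(t)\ge-\sqrt\theta$.

The affine function $v(t,0)+(\xi+e(t))\cdot x'+b(t,0,\rho)x_N$ is within $C\rho$ of $v(t)$ in $D_\rho$, by Lemma 3.3, and within $5\rho^2$ on $D_\rho\cap\Gamma_0$, by (\ref{seg}). We apply Lemma 2.3. Since functions of $x_N$ cancel in $W$, which we now form with $e_0$, we find
\[
W\le C\theta\big(\rho^{1/2}+\rho^{\alpha_0/2}+\theta^{1/8}\big)\quad\mbox{on }[-\sqrt\theta,0]\times\theta\mathcal G .
\]
Fix $\rho$ so small that $\theta\le\min(\theta_0,\rho/8)$ and the right-hand side is at most $\theta\eta_0/8$. As $W\le2s$, Lemma 3.6(a) applies to the rescaled triple $(\theta,1,\xi)$. Thus $(\theta\theta_0,\frac18,\xi+e_0)$ is admissible.

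In either case we can rescale and repeat. We obtain admissible triples $(\rho_j,\Lambda_j,\xi_j)$, starting from $(1,1,\xi)$, with
\[
c\rho_j\le\rho_{j+1}\le\theta_0\rho_j,\qquad\Lambda_{j+1}\le\lambda_1\Lambda_j,\qquad|\xi_{j+1}-\xi_j|\le\Lambda_j .
\]
So $\Lambda_j\le\rho_j^{\alpha_1}$ for some $\alpha_1\in(0,1)$. Put $q^j=(\xi_j,b(t_0,0,\rho_j))$. By Lemma 3.3 and (\ref{chord}), $|q^{j+1}-q^j|\le C\Lambda_j$ and
\[
|v(t_0,x)-v(t_0,0)-q^j\cdot x|\le C\Lambda_j\rho_j\quad\mbox{in }D_{\rho_j}.
\]
The assertion follows with $q=\lim q^j$.\qed

We now construct the solutions with which the parabolic flow will be compared.

\st{Proposition 3.9} \textit{Let $\phi_0(x')$ and $\phi_1(t,x')$, $0\le t\le1$, be $1$-Lipschitz in $x'$ and periodic with respect to a common cube. Assume that $|\phi_1-\phi_0|\le1$ and $|\partial_t\phi_1|\le K$. For each $\eta\in(0,c)$ there is a solution $v$ to} (\ref{model}) \textit{in $[0,1]\times\{0\le x_N\le1\}$ such that}

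(i) \textit{$|v-\phi_0|\le C$, $|\nabla v|\le C\ell(\eta)$ and $|v_t|\le K+C\ell(\eta)^{p-1}$;}

(ii) \textit{$|v_t|\le C\ell(\eta)^{p-1}$ on $\Gamma_0$;}

(iii) \textit{$|v(t,x',1)-\phi_1(t,x')|+|v(0,x',0)-\phi_0(x')|\le C\eta^{1/2}$;}

(iv) \textit{$|v(1,x)-l(x)|\le C|x|^{1+\alpha_1}$ in $D_1$, for an affine function $l$.}

\st{Proof} All functions below, except the barrier, are periodic in $x'$. A $W^{1,p}$ function in a layer which is $1$-Lipschitz in $x'$ is continuous, being the uniform limit of its tangential mollifications. Suppose that it also solves (\ref{ell}) in a layer of thickness between $1$ and $2$, and that its values on the two faces differ by at most $C$. Then (\ref{chord}) shows that it has the modulus of continuity $Cs\ell(s)$. By the interior estimate, its gradient is at most $C\ell(d)$ at distance $d$ from the faces.

Let $v^0$ solve (\ref{ell}) in $\{-\eta<x_N<1+\eta\}$ with values $\phi_0$ and $\phi_1(0,\cdot)$ on the faces. Comparison with translates shows that it is $1$-Lipschitz in $x'$. Hence $|v^0-\phi_0|\le C\eta\ell(\eta)$ and $|\nabla v^0|\le C\ell(\eta)$ on $\Gamma_0$.

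Put $\phi_1(t)=\phi_1(0)$ for $t<0$, and $t_i=-\eta+ih$, with $(1+\eta)/h$ an integer. By the Browder--Minty theorem we solve successively, in $\{0<x_N<1+\eta\}$,
\[
\nabla\cdot A(\nabla v^{i})=0,\qquad v^{i}-hA_N(\nabla v^{i})=v^{i-1}\mbox{ on }\Gamma_0,\qquad v^{i}=\phi_1(t_i)\mbox{ on the top}.
\]
The function $v^0$ solves this problem with $v^{-1}:=v^0-hA_N(\nabla v^0)$. By comparison and induction, each $v^i$ is $1$-Lipschitz in $x'$, and $|v^{i+1}-v^i|\le(K+C\ell(\eta)^{p-1})h$.

Let $h\to0$. By the first paragraph and the interior estimates, a subsequence of the interpolants converges uniformly. Their gradients converge in the open layer and are dominated by a multiple of $\ell(d)$. So the limit $v$ solves (\ref{model}) for $-\eta\le t\le1$ and satisfies the bound for $v_t$ in (i).

For large constants $C'$ and $C''$, and each $z$, the function
\[
\phi=\phi_0(z)+1+\sqrt{1+|x'-z|^2}+C'x_N(3-x_N)+C''(t+\eta)
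\]
is a classical supersolution to (\ref{model}). It lies above $v$ on the top, initially on $\Gamma_0$, and for large $|x'|$. Testing with $(v-\phi)_+$ gives $v\le\phi$. Together with the symmetric bound, this proves $|v-\phi_0|\le C$. So $v(t)$ has the modulus $Cs\ell(s)$, and $|b(t,z,s)|\le C\ell(s)$. This and Lemma 3.4, rescaled by $\frac14$, give (iii).

The window of $(\rho,1,0)$ has length at most $C\rho\ell(\rho)^{|p-2|}$. Theorem 3.8, with $t_0=1$ and a small constant $\rho$, gives (iv). With $\rho=\eta^2$ it applies at every $t_0\in[0,1]$ and $x_0\in\Gamma_0$. Combined with the modulus of continuity, it gives $|v(t_0,x)-v(t_0,x_0)|\le C\ell(\eta)|x-x_0|$. The interior estimate now bounds $\nabla v$ as in (i). Finally, (ii) holds because on $\Gamma_0$ the function $v_t$ is the normal trace of the bounded divergence-free field $A(\nabla v)$.\qed

\section{The parabolic case}

In this section $0<\varepsilon\le1$, and $u$ is a weak solution to (\ref{flat}) in $(-1,0]\times D_1$ such that
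\begin{equation}\label{apr}
|u|\le1,\qquad[u(t)]_\kappa\le1\ \mbox{ for all }t,\qquad|f|\le1,\qquad\|g\|_{C^\sigma}\le1.
\end{equation}
The exponent $\kappa<1$ is close to $1$ and will be fixed at the end. We work at a small scale $\rho$, inside $[-\frac34,0]\times D_{3/4}$. The notation $F\lessapprox G$ means that
\[
F\le C_\kappa\,\rho^{-C(1-\kappa)}G,
\]
where $C$ does not depend on $\kappa$. In particular $\ell(\rho)\lessapprox1$. The exponents $\gamma_i>0$ below do not depend on $\kappa$, and no constant depends on $\varepsilon$.

Let $x_N=d$ and $M=d^{\kappa-1}$. Lemma 2.2, rescaled to a ball of radius comparable to $d$ and a time interval of length comparable to $\varepsilon d^2M^{2-p}$, gives
\begin{equation}\label{int}
|\nabla u(t,x)|\le CM,\qquad|u(t,x)-u(t-h,x)|\le CMd\Big(\frac h{\varepsilon d^2M^{2-p}}\Big)^{\frac{1+\alpha_0}2}
\end{equation}
for $0\le h\le c\varepsilon d^2M^{2-p}$.

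Next, we test (\ref{flat}) with a cut-off function $\psi$ of radius $h$ centered at $x\in\Gamma_0$. We have $\int\psi\,d\mu\ge ch^{N-1}$ and, by (\ref{int}), $\int|A||\nabla\psi|\,dx\le Ch^{N-1-(p-1)(1-\kappa)}$. With (\ref{apr}), this gives
\begin{equation}\label{trt}
|u(t,x)-u(t-h,x)|\le Ch^{1-p(1-\kappa)},\qquad x\in\Gamma_0 .
\end{equation}

\subsection{Stability in thin layers}

Let $\rho\le d\le\rho^{1/2}$, $d_0\in\{0,\rho^2\}$, $I=[t_1,t_2]$ and
\[
S=\{|x'-z|\le d^{1/2},\ d_0\le x_N\le d\}.
\]
We say that a continuous function $V$ is a \textit{solution with error} $E$ in $I\times S$ if it satisfies (\ref{flat}) with the flux $A(t,x,\nabla V)+E$. The test functions vanish on the top and on the lateral side of $S$, and also on the bottom if $d_0>0$. Put $\gamma_0=\frac14\min(1,p-1)$ and $c_p=\min(1,\frac1{p-1})$.

\st{Lemma 4.1} \textit{Let $0<\gamma\le\gamma_0$, and let $\kappa$ be close to $1$, depending on $\gamma$. Let $V$ be a solution with error $E$ in $I\times S$, with $|\nabla V|\lessapprox1$, $|E|\lessapprox\rho^\gamma$ and $|u-V|\lessapprox d$. Assume that $|u-V|\le k$ on the top. Then}
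\[
|u-V|-k\lessapprox d\rho^{c_p\gamma}
\]

(a) \textit{for $t=t_2$ and $x'=z$, if $|I|=\varepsilon d^{3/2}$ and $|u-V|\le k$ on the bottom;}

(b) \textit{for $t\in I$ and $x=(z,0)$, if $d_0=0$ and $|u-V|\le k$ at $t=t_1$.}

\st{Proof} Let $k_1=\sup|u-V|$ and $\pi=k+k_1d^{-1/2}|x'-z|$. In case (a), we add $k_1(t_2-t)/|I|$ to $\pi$ and use only test functions vanishing on the bottom. Then $w=u-V-\pi$ is nonpositive at $t=t_1$, on the top and on the lateral side, and in case (a) on the bottom.

By (\ref{mon}) and (\ref{prim}), adding $\pi$ to $V$ changes the error by a term $\lessapprox d^{2\gamma_0}\le\rho^\gamma$. So $V+\pi$ is a solution with an error $\bar E$ such that $|\bar E|\le\delta$, where $\rho^\gamma\le\delta\lessapprox\rho^\gamma$. Put
\[
H=A(t,x,\nabla u)-A(t,x,\nabla(V+\pi))-\bar E .
\]
By (\ref{mon}) and $|\nabla(V+\pi)|\lessapprox1$, there is $\eta$ with $\rho\le\eta\lessapprox\rho^{c_p\gamma}$ such that $H\cdot\nabla w\ge\delta|\nabla w|$ where $|\nabla w|\ge\eta/2$. Elsewhere $H\cdot\nabla w\ge-\delta|\nabla w|$. So, in all cases,
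\[
H\cdot\nabla w\ge\delta(|\nabla w|-\eta).
\]
Let $\Psi(0)=0$ and $\Psi'(s)=(e^{s/(\eta d)}-1)_+$. We test the equation for $w$ with $\Psi'(w)$. As this function vanishes on the top, $\int_S\Psi''(w)|\nabla w|\ge d^{-1}\int_S\Psi'(w)$. Also $\eta\Psi''\le d^{-1}(\Psi'+1)$. Therefore
\[
\int_S\Psi(w(t))\,d\mu\le\delta|I||S|/d,\qquad t\in I.
\]
In case (a) this gives $\int_S\Psi(w(t_2))\,dx\le C$. In case (b) it gives $\int_{S\cap\Gamma_0}\Psi(w(t))\,dx'\le C$.

Suppose that $w=2n\eta d$, with $n\ge1$, at the point considered. By the H\"older continuity of $w$ in $x$, we have $w\ge n\eta d$ on a subset of $S$, respectively of $S\cap\Gamma_0$, of measure at least $\rho^C$. Hence $e^n-1-n\le\rho^{-C}$, and $n\le C\ell(\rho)$. Since $\pi=k$ at that point, this is the required upper bound for $u-V$. The lower bound is symmetric.\qed

\subsection{The a priori estimate}

\st{Proposition 4.2} \textit{There are $\kappa,\alpha\in(0,1)$ and $C$, depending only on $N,p,\Lambda,\sigma$, such that} (\ref{apr}) \textit{implies $\|u(t)\|_{C^{1,\alpha}(D_{1/4})}\le C$ for $-\frac14\le t\le0$.}

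\st{Proof} We first show that $u$ is almost stationary on the interior time scale. We then compare it with a solution to (\ref{model}), and finally pass to the gradient.

\textbf{Regularity in time.} We claim that
\begin{equation}\label{slow}
|u(t,x',\rho)-u(t-h,x',\rho)|\lessapprox\rho^{1+\gamma_2},\qquad0\le h\le\varepsilon\rho^2 .
\end{equation}
Let $\gamma=\min(\gamma_0,2\sigma)$, $\gamma_1=c_p\gamma/2$, $d=\rho^{1-\gamma_1}$, $d_0=\rho^2$, and $V(t)=u(t-h)$. By (\ref{int}), $|\nabla V|\lessapprox1$ in $S$. By (H$_2$) and (\ref{prim}), $V$ is a solution with an error $\lessapprox\rho^{2\sigma}+d\lessapprox\rho^\gamma$.

By (\ref{apr}) and (\ref{trt}), $|u-V|\lessapprox d$ in $S$ and $|u-V|\lessapprox\rho^2$ on the bottom. On the top, (\ref{int}) gives
\[
|u-V|\lessapprox d(\rho/d)^{1+\alpha_0}=\rho^{1+\alpha_0\gamma_1}.
\]
Since $d\rho^{c_p\gamma}=\rho^{1+\gamma_1}$, Lemma 4.1(a) proves (\ref{slow}) with $\gamma_2=\alpha_0\gamma_1$.

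\textbf{Comparison with a quasi-stationary solution.} Fix $t_0\ge-\frac12$ and a point of $\Gamma_0\cap D_{1/2}$, which we take as origin. Put
\[
A^0=A(t_0,0,\cdot)/\varpi(0),\qquad g_0=g(t_0,0)/\varpi(0),\qquad t_1=t_0-\rho L^{2-p},
\]
with $L\ge1$ to be chosen. The field $A^0$ satisfies (H$_1$) with $\Lambda^2$ in place of $\Lambda$. On the cube $[-4\rho^{1/2},4\rho^{1/2}]^{N-1}$ define
\[
\phi_0=u(t_1,x',\rho^2),\qquad\phi_1=\frac1{\varepsilon\rho^2}\int_{t-\varepsilon\rho^2}^tu(\bar t,x',\rho)\,d\bar t-g_0(t-t_1),
\]
and extend these functions periodically by even reflections.

By (\ref{int}), their Lipschitz constants in $x'$ are at most $C\rho^{-2(1-\kappa)}$. By (\ref{apr}) and (\ref{trt}),
\[
|\phi_1-\phi_0|\le C\rho^{1-p(1-\kappa)}\max(1,L^{2-p})\quad\mbox{for }t_1\le t\le t_0.
\]
As $p>1$, we can choose $L\lessapprox1$ so that both functions are $L$-Lipschitz in $x'$ and $|\phi_1-\phi_0|\le L\rho$. By (\ref{slow}), $\varepsilon|\partial_t\phi_1|\lessapprox\rho^{\gamma_2-1}$.

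Let $v$ be given by Proposition 3.9 for $A^0$ and $\eta=\rho$, through the scaling (\ref{scale}) with $\lambda=L$. Put $V=v+g_0(t-t_1)$. For $t_1\le t\le t_0$, $|x'|\le4\rho^{1/2}$ and $0\le x_N\le\rho$ we have
\[
|\nabla V|\lessapprox1,\qquad|u-V|\lessapprox\rho,\qquad\varepsilon\rho|V_t|\lessapprox\rho^{\gamma_2},\qquad|V_t|\lessapprox1\ \mbox{ on }\Gamma_0.
\]
The function $V$ fails to satisfy (\ref{flat}) by three terms: the flux $A(t_0,0,\nabla V)-A(t,x,\nabla V)$, the interior source $\varepsilon V_t-f$, and the boundary source $(\varpi-\varpi(0))V_t-g+g(t_0,0)$. By (\ref{prim}), it is a solution with an error $\lessapprox\rho^{\sigma/2}+\rho^{\gamma_2}$.

On the top, $|u-V|\lessapprox\rho^{1+\gamma_2}$, by (\ref{slow}) and Proposition 3.9(iii). On the bottom, $|u-V|\lessapprox\rho^{3/2}$ for $t_1\le t\le t_1+\varepsilon\rho^{3/2}$, by (\ref{trt}) and Proposition 3.9(ii), (iii).

We now use Lemma 4.1 three times, with $d=\rho$, $d_0=0$ and varying $z$. Part (a) bounds $u-V$ in the layer at time $t_1+\varepsilon\rho^{3/2}$, for $|x'|\le3\rho^{1/2}$. Part (b) then bounds it on $\Gamma_0$ up to time $t_0$, for $|x'|\le2\rho^{1/2}$. Part (a), on $[t_0-\varepsilon\rho^{3/2},t_0]$, finally gives
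\[
|u(t_0)-V(t_0)|\lessapprox\rho^{1+\gamma_3}\quad\mbox{in }D_\rho .
\]
By Proposition 3.9(iv), there is an affine function $l$ such that, for $|x|\le s:=\rho^{1+\gamma_3/2}$,
\[
|u(t_0,x)-l(x)|\lessapprox\rho^{1+\gamma_3}+\rho(s/\rho)^{1+\alpha_1}\le2s\rho^{\alpha_1\gamma_3/2}.
\]
We now fix $\kappa$ so close to $1$ that this implies $|u(t_0)-l|\le Cs^{1+\alpha_2}$, with $\alpha_2>0$.

\textbf{H\"older continuity of the gradient.} The last estimate holds for all small $s$. Comparing the affine functions at dyadic scales and at nearby points, we obtain
\begin{equation}\label{exp}
|u(t,x)-u(t,x_0)-q(t,x_0)\cdot(x-x_0)|\le C|x-x_0|^{1+\alpha_2}
\end{equation}
for $t\ge-\frac12$ and $x_0\in\Gamma_0\cap D_{1/2}$, with $\|q(t,\cdot)\|_{C^{\alpha_2}}\le C$.

Let $t\ge-\frac14$, $x\in D_{1/4}$ and $d=x_N>0$. By (\ref{exp}) and Lemma 2.2, $|\nabla u|\le C$ and $[\nabla u(t)]_{\alpha_0}\le Cd^{-\alpha_0}$ in $B_{d/4}(x)$. Interpolating with (\ref{exp}), we get
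\[
|\nabla u(t,x)-q(t,x',0)|\le Cd^{\alpha_0\alpha_2/(1+\alpha_0)}.
\]
To estimate $\nabla u(t,x)-\nabla u(t,\bar x)$, we use the interior bound if $|x-\bar x|\le d^2/4$. Otherwise we use the last inequality at both points, together with the H\"older continuity of $q$.\qed

\section{Regularity of weak solutions}

From now on, $\kappa$ and $\alpha$ are those of Proposition 4.2, with $2\Lambda$ in place of $\Lambda$. We take $\alpha\le\alpha_0$. First we remove from the estimate the dependence on $[u(t)]_\kappa$.

\st{Lemma 5.1} \textit{Let $0<\varepsilon\le1$, and let $u$ be a bounded weak solution to} (\ref{flat}) \textit{in $(t_1,0]\times D_1$. Assume that $[u(t)]_\kappa$ is bounded on compact subsets. Then $\|u(t)\|_{C^{1,\alpha}}$ is bounded on each compact subset, by a constant depending only on that subset, on $N,p,\Lambda,\sigma$, and on $\|u\|_\infty$, $\|f\|_\infty$, $\|g\|_{C^\sigma}$.}

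\st{Proof} We use (\ref{scale}) with $\rho=K/\lambda$, where $K$ is a large constant. Then $|\tilde u|\le\|u\|_\infty/K$. As $\lambda\to\infty$, both $\rho$ and $\rho\lambda^{2-p}=K\lambda^{1-p}$ tend to zero, and so do the rescaled sources and $[\tilde u(t)]_\kappa$. Thus Proposition 4.2 and Lemma 2.2 show that $\nabla u$ is locally bounded.

Let $M(R)$ be the supremum of $|\nabla u|$ on $[t_1+R,0]\times\overline D_{1-R}$. For $0<R'<R$, choose
\[
\lambda=3M(R')+C'(R-R')^{-C'} .
\]
Here $C'$ depends on $K$ and on the data. It is so large that the cylinders used in (\ref{scale}), centered at the boundary points of the smaller set, lie in the larger one, and that the rescaled sources satisfy (\ref{apr}). Since $|\nabla\tilde u|\le\frac13$, all of (\ref{apr}) holds.

By Proposition 4.2 and interpolation, $|\nabla\tilde u(0,\cdot)|\le C(\|u\|_\infty/K)^{\alpha/(1+\alpha)}$ in $D_{1/4}$. At points with $x_N\ge\rho/4$, the same bound follows from Lemma 2.2. We fix $K$ so that this bound is at most $\frac16$. Then
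\[
M(R)\le\tfrac12M(R')+C'(R-R')^{-C'}.
\]
The standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gia} bounds $M(R)$ in terms of the data. The same scaling then bounds the H\"older seminorm of $\nabla u(t)$.\qed

We come to the main result.

\st{Theorem 5.2} \textit{Assume} (H$_1$)--(H$_3$) \textit{and $0\le\varepsilon\le1$. There is $\alpha=\alpha(N,p,\Lambda,\sigma,\Omega)\in(0,1)$ with the following property. Let $y$ be a bounded weak solution to} (\ref{e1})--(\ref{e2}) \textit{in $(0,T)\times O$, with $O$ relatively open in $\overline\Omega$. Let $O'\subset O$ be compact and $t_*>0$. Then}
\begin{equation}\label{main}
\operatorname*{ess\,sup}_{t_*<t<T}\|\nabla y(t)\|_{C^\alpha(O')}\le C.
\end{equation}
\textit{The constant depends only on $N,p,\Lambda,\sigma,\Omega,O,O',t_*$, and on $\|y\|_\infty$, $\|f\|_\infty$, $\|g\|_{C^\sigma}$. In particular, it does not depend on $\varepsilon$.}

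\textit{If $\varepsilon>0$, then $\nabla y$ is H\"older continuous in $(t,x)$ on $[t_*,T)\times O'$, the trace of $y$ has a H\"older continuous time derivative on $[t_*,T)\times(O'\cap\Gamma)$, and} (\ref{e2}) \textit{holds at every point of this set.}

\st{Proof} By Lemma 2.2 and a covering argument, it suffices to consider a bounded weak solution $u$ to (\ref{flat}) in $(-1,0]\times D_1$, with $\nabla u\in L^p$. We approximate it by solutions to which Lemma 5.1 applies. Until the last step, $\varepsilon>0$.

\textbf{Approximation.} Let $t_1=-\frac12$, and denote by a superscript $n$ the mean over $(t-\frac1n,t)$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_n(r)=\chi(n^{-1}\log|r|)$ and
\[
A^{[n]}(t,x,r)=\chi_n(r)A^n(t,x,r)+(1-\chi_n(r))A(0,x,r).
\]
We have $|r||D\chi_n|+|r|^2|D^2\chi_n|\le C/n$. So, for large $n$, this field satisfies (H$_1$), (H$_2$) with constant $2\Lambda$. It is independent of $t$ for $|r|\ge e^{2n}$, and $|\partial_tA^{[n]}|\le C_n|r|^{p-1}$.

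Let $\mathcal V$ be the space of functions in $W^{1,p}(D_1)\cap L^2(\mu)$ which vanish on the top and on the lateral side. Let $v_0\in u^n(t_1)+\mathcal V$ solve
\[
\int(v_0-u^n(t_1))\psi\,d\mu+h_n\int A^{[n]}(t_1,x,\nabla v_0)\cdot\nabla\psi\,dx=0\qquad\forall\psi\in\mathcal V .
\]
Then $|v_0|\le\|u\|_\infty$, and we choose $h_n>0$ so small that $\|v_0-u^n(t_1)\|_{L^2(\mu)}\le1/n$. By the theory of monotone operators \cite[Ch.~2]{Lions}, there is a solution $v_n$ to (\ref{flat}) on $(t_1,0)$ with data $A^{[n]},f^n,g^n$, such that $v_n(t_1)=v_0$ and $v_n-u^n\in L^p(t_1,0;\mathcal V)$. By comparison with affine functions of $t$, $v_n$ is bounded independently of $n$.

The function $u^n$ satisfies (\ref{flat}) with the same sources and with the flux $(A(\cdot,\cdot,\nabla u))^n$. This flux differs from $A^{[n]}(\cdot,\cdot,\nabla u^n)$ by a term tending to zero in $L^{p'}$. Testing the difference of the equations with $v_n-u^n$ and using (\ref{mon}), we get $v_n\to u$ in $L^p(t_1,0;W^{1,p}(D_1))$.

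\textbf{Integrability of the time derivative.} We fix $n$ and $q>2$, write $v=v_n$, and let constants depend on $n,q,\varepsilon$ and the data. For small $h$ and $|t-\bar t|\le h$,
\begin{equation}\label{gap}
\big(A^{[n]}(t,x,r+\zeta)-A^{[n]}(\bar t,x,r)\big)\cdot\zeta\ge-Ch^2 .
\end{equation}
Indeed, by (\ref{mon}) the left-hand side is nonnegative if $|r|\ge e^{2n}$ or $|\zeta|\ge Ch|r|$. In the remaining case it is at least $-Ch|r|^{p-1}|\zeta|\ge-Ch^2$.

Let $w=v(t+h)-v(t)$ for $t_1\le t\le-h$, or $w=v(t)-v_0$ for $t_1\le t\le t_1+h$. In both cases $|w|\le Kh$ on the top and on the lateral side, with $K=2n\|u\|_\infty$. We test with $(|w|-Kh)_+^{q-1}\mathrm{sgn}\,w$, and put $Y=\|(|w|-Kh)_+\|_{L^q(\mu)}$.

In the second case the sources in the equation for $w$ are bounded. So (\ref{gap}) gives
\[
(Y^q)'\le C(h^2Y^{q-2}+Y^{q-1})\le C(h^{q-1}+Y^q/h),
\]
whence $Y\le Ch$ on $[t_1,t_1+h]$. In the first case the sources are $O(h)$. So $(Y^q)'\le C(h^q+Y^q)$, and $Y(t_1)\le Ch$ by the preceding estimate. It follows that $v_t\in L^\infty(t_1,0;L^q(\mu))$.

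\textbf{H\"older continuity of the approximations.} By (\ref{prim}), for a.e.\ $t$,
\[
\int\big(A^{[n]}(t,x,\nabla v)-G\big)\cdot\nabla\psi\,dx=0\qquad\forall\psi\in\mathcal V,
\]
with $G(t)$ bounded in $L^q(D_1)$ uniformly in $t$. As $v$ is bounded, Caccioppoli's inequality bounds $\nabla v(t)$ locally in $L^p$.

On a ball, or a half-ball centered on $\Gamma_0$, of radius $R$, we compare $v(t)$ with the solution of the homogeneous equation with frozen coefficients. This solution has the same values on the spherical boundary and zero flux on $\Gamma_0$. Let $\mathcal E(\rho)$ be the integral of $|\nabla v(t)|^p$ over the concentric set of radius $\rho$. By (\ref{mon}), (\ref{lip}) and Young's inequality, for every $\delta>0$ and $\rho\le R$,
\[
\mathcal E(\rho)\le C\big((\rho/R)^N+\delta+C_\delta R^{\sigma}\big)\mathcal E(R)+C_\delta R^{N(1-p'/q)} .
\]
We take $q$ so large that $Np'/q\le p(1-\kappa)$. Then \cite[Ch.~III, Lemma 2.1]{Gia} gives $\mathcal E(\rho)\le C\rho^{N-p(1-\kappa)}$. By Morrey's theorem, $[v(t)]_\kappa$ is locally bounded, uniformly in $t$.

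\textbf{Conclusion.} Lemma 5.1 applies to $v_n$ and gives local $C^{1,\alpha}$ bounds independent of $n$. They pass to $u$. These bounds may still depend on $\varepsilon$, through $\|v_n\|_\infty$. But Lemma 5.1 now applies to $u$ itself, and this proves (\ref{main}).

Testing (\ref{flat}) with a cut-off function of radius $s$ gives $|u(t,x)-u(t-h,x)|\le C(s+h/(\varepsilon s))$. So $u$ is $\frac12$-H\"older continuous in time. By interpolation with (\ref{main}), $\nabla u$ is H\"older continuous in $(t,x)$. Test functions concentrating on $\Gamma_0$ then give $\varpi u_t=A_N(t,x,\nabla u)+g$ in the sense of distributions on $\Gamma_0$. The right-hand side is H\"older continuous, which proves the remaining assertions.

Finally, let $\varepsilon=0$ and $f=0$. We construct $v_n$ as above, with $\varepsilon_n=n^{-2}$ in place of $\varepsilon$. Since $f=0$, the bound for $\|v_n\|_\infty$ is uniform in $n$. The equation for $v_n-u^n$ contains the additional source $\varepsilon_n\partial_tu^n=O(1/n)$, so still $v_n\to u$. The bounds of Lemma 5.1 do not depend on $\varepsilon_n$, and they pass to the limit. For $\varepsilon=0$, the interior estimate used in the covering argument is the stationary case of Lemma 2.2.\qed

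If the initial datum is bounded on $\Omega$ and on $\Gamma$, the energy solution of the Cauchy problem is bounded, by comparison with affine functions of $t$. Taking $O=O'=\overline\Omega$, we obtain the following consequence.

\st{Corollary 5.3} \textit{Assume} (H$_1$)--(H$_3$) \textit{and $\varepsilon=1$. For bounded initial data, the solution to} (\ref{e1})--(\ref{e2}) \textit{belongs to $C^{1,\alpha}(\overline\Omega)$ at every positive time and satisfies the dynamic boundary condition classically. This applies in particular to} (\ref{e3}), \textit{for all $1<p<\infty$ and $N\ge2$. For $\varepsilon=0$ and $f=0$, the Dirichlet-to-Neumann flow with bounded initial datum belongs to $L^\infty(t_*,T;C^{1,\alpha}(\Gamma))$ for each $t_*>0$.}

\paragraph{Final remarks}

H\"older continuity in $x$ cannot be replaced by continuity in (H$_2$) and (H$_3$). Stationary solutions solve a conormal problem, and its gradient may then be unbounded even for $p=2$.

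For $\varepsilon=0$ there is no local modulus of continuity in time for the gradient. Indeed, for any continuous function $b$,
\[
v=b(t)x_N+\int_0^tA_N(0,b(\bar t))\,d\bar t
\]
solves (\ref{model}). This is why the change of time (\ref{clock}) has to follow the solution.

Hypothesis (H$_1$) allows degeneracy or singularity only at $r=0$. The multivalued, orthotropic and weakly coercive fluxes of \cite{BFM}, and the total variation flow, are not covered by Theorem 5.2.

\end{document}
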